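\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\ii{\mathrm{i}}\def\e{\mathrm{e}}\def\dd{\mathrm{d}}
\def\ep{\epsilon}\def\half{\tfrac12}
\def\X{\mathcal{X}}\def\Q{\mathcal{Q}}\def\PP{\mathcal{P}}\def\LL{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Linear stability of Kurth's pulsating solutions of the\\ gravitational Vlasov--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kurth's solutions of the gravitational Vlasov--Poisson system describe a homogeneous ball of stars whose radius oscillates like that of a Kepler orbit of eccentricity $\ep\in[0,1)$. We decide their linear stability for every $\ep$, with no symmetry assumption on the perturbation. There are three thresholds, $0.163<\ep_1<\ep_2<0.165$ and $0.55<\ep_3<0.6$, such that the solution is linearly stable if and only if $\ep\in[0,\ep_1)\cup(\ep_2,\ep_3)$. It is exponentially unstable if and only if $\ep\in(\ep_1,\ep_2)\cup(\ep_3,1)$. Within spherical symmetry, stability persists up to a fourth threshold, which lies between $0.69$ and $0.7$. These results are obtained by relating the Floquet multipliers to a family of tridiagonal operators acting on Fourier coefficients. The antiperiodic operators define conserved quantities, which control the gravitational field uniformly over all modes.
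\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Background}

This paper concerns time-periodic solutions of the gravitational Vlasov--Poisson system
\begin{equation}\label{e:VP}
\partial_tf+v\cdot\nabla_xf-\nabla_x\Phi\cdot\nabla_vf=0,\qquad
\Delta\Phi=4\pi\int f\,\dd v,\qquad x,v\in\R^3,
\end{equation}
where $\Phi\to0$ as $|x|\to\infty$. Let $B$ be the open unit ball of $\R^3$, and put
\begin{equation}\label{e:f0}
f_0(y,w)=\frac{3}{4\pi^3}\big(1-|y|^2-|w|^2+|y\times w|^2\big)^{-1/2}
\end{equation}
where $y\in B$ and the radicand is positive, and $f_0=0$ elsewhere. This is a steady state of unit mass whose spatial density is constant on $B$. Kurth \cite{Kurth} observed that
\begin{equation}\label{e:Kurth}
f(t,x,v)=f_0\big(x/R,\;Rv-\dot Rx\big),\qquad \ddot R=R^{-3}-R^{-2},
\end{equation}
also solves \eqref{e:VP}. Up to a shift of time, the bounded solutions of the equation for $R$ are
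\begin{equation}\label{e:R}
R=\frac1{1+\ep\cos\theta},\qquad \dd t=R^2\,\dd\theta,\qquad 0\le\ep<1.
\end{equation}
We denote the corresponding solution \eqref{e:Kurth} by $f_\ep$. Its period in $t$ is $2\pi(1-\ep^2)^{-3/2}$.

Whether a galaxy can sustain undamped oscillations is an old question in stellar dynamics (see \cite[Section 5.5.3]{BT} and \cite{LG,SN}). For steady states there is a well-developed stability theory \cite{GR,LMR}. Oscillations near steady states have been observed numerically \cite{RR,Straub} and studied rigorously at the linear level \cite{HRS,KunzeBook}. In this literature the family $f_\ep$ is the standard example of an exact pulsation of finite amplitude, and it also serves as a test for numerical codes \cite{HRS,Kunze,RR}. It is therefore natural to ask whether these pulsations are stable. The theory for steady states does not answer this even when $\ep=0$, because $f_0$ is an increasing function of the particle energy on its support.

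The closest earlier work is in the astrophysical literature, where \eqref{e:f0} is known as Camm's sphere. The normal modes for $\ep=0$ are discussed in \cite{FP}. Pulsating homogeneous spheres were studied by Antonov and Nuritdinov \cite{AN} and by Nuritdinov \cite{Nur}. Their approach gives a system of ordinary differential equations with periodic coefficients for each polynomial perturbation of the potential. The order of the system grows with the degree of the polynomial. Selected modes have been treated in this way, mostly by numerical integration, and the program continues \cite{TNM,Rot}. The separation into modes, and the instabilities found for individual modes, are due to that school. In particular, the ellipsoidal instability at large amplitude goes back to \cite{AN,Nur}. A computation for finitely many modes can reveal an instability, but it cannot establish stability.

Here we treat all modes at once, with estimates that are uniform in the mode, and we classify all $\ep\in[0,1)$. To our knowledge, this gives the first proof of linear stability for a non-stationary time-periodic solution of \eqref{e:VP}.

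\subsection{Main results}

Since $f_0$ is singular at the boundary of its support, we linearize in Lagrangian form. In the variables $y=x/R$, $w=Rv-\dot Rx$ and $\theta$, the characteristic equations of \eqref{e:VP} are
\[
y'=w,\qquad w'=-y-R\,(\nabla\tilde\Phi-y),
\]
where $\tilde\Phi=R\Phi$ is the Newtonian potential of the mass distribution in the variable $y$. For $f_\ep$ one has $\nabla\tilde\Phi=y$ in $B$. Displace the particle at $(y,w)$ by an infinitesimal amount $(\xi,\eta)(\theta,y,w)$. To first order,
\begin{subequations}\label{e:lin}
\begin{gather}
\mathcal D\xi=\eta,\qquad \mathcal D\eta=-\xi+R(\theta)F,\qquad
\mathcal D:=\partial_\theta+w\cdot\nabla_y-y\cdot\nabla_w,\\
F=-\nabla\phi\big|_B,\qquad \Delta\phi=-4\pi\dv_y\int f_0\,\xi\,\dd w\ \text{ in }\R^3,\qquad\nabla\phi\in L^2(\R^3).
\end{gather}
\end{subequations}
Thus $F$ is the perturbation of the gravitational field. The perturbation of the phase-space density is the distribution $h=-\dv_y(f_0\xi)-\dv_w(f_0\eta)$, which solves the usual linearized equation $\mathcal Dh+R\dv_w(f_0F)=0$. We do not require $(\xi,\eta)$ to be a Hamiltonian vector field.

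Let $\X:=L^2(f_0\,\dd y\,\dd w;\C^3)$, with norm $\|\cdot\|$. The system \eqref{e:lin} has a unique mild solution for all data $(\xi_0,\eta_0)\in\X^2$ at $\theta=0$ (see Section~\ref{s:modes}). Let $\X_0\subset\X$ be spanned by the constant vectors, $y$ and $w$. Data in $\X_0^2$ describe Galilean motions, rescalings, and changes of amplitude or phase within the family \eqref{e:Kurth}. They produce a trivial linear drift, so we separate them off. Finally, set
\[
\|F\|_n^2:=\int_{2\pi n}^{2\pi(n+1)}\|F(\theta)\|^2\,\dd\theta,\qquad n=0,1,2,\dots
\]

\begin{definition}
(Linear stability) The solution $f_\ep$ is linearly stable if there is a constant $C$ such that
\begin{equation}\label{e:stable}
\sup_{n\ge0}\|F\|_n\le C\,\|(\xi_0,\eta_0)\|\qquad\text{for all }\xi_0,\eta_0\in\X_0^\perp.
\end{equation}
It is exponentially unstable if some solution of \eqref{e:lin} satisfies $\|F\|_n\ge c\gamma^n$ for all $n$, with $c>0$ and $\gamma>1$.
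\end{definition}

\begin{theorem}\label{t:main}
There are numbers
\[
0.163<\ep_1<\ep_2<0.165,\qquad 0.55<\ep_3<0.6,
\]
such that $f_\ep$ is linearly stable if and only if $\ep\in[0,\ep_1)\cup(\ep_2,\ep_3)$, and exponentially unstable if and only if $\ep\in(\ep_1,\ep_2)\cup(\ep_3,1)$. In the stable case, every solution of \eqref{e:lin} with data in $\X^2$ satisfies
\begin{equation}\label{e:lineargrowth}
\|(\xi,\eta)(\theta)\|\le C\,(1+\theta)\,\|(\xi_0,\eta_0)\|,\qquad\theta\ge0.
\end{equation}
\end{theorem}

Galilean boosts show that the rate in \eqref{e:lineargrowth} is optimal. The thresholds are defined exactly in Section~\ref{s:dipole}. Numerically, $\ep_1\approx0.1639$, $\ep_2\approx0.1644$ and $\ep_3\approx0.554$; these approximations are not used in the proofs.

Theorem~\ref{t:main} follows from a description of the modes responsible for each transition. The \emph{dipole part} of $F$ is its orthogonal projection onto the span of the three fields $\nabla\big(y_i(1-|y|^2)\big)$. The \emph{surface modes} of degree $N$ are the gradients of homogeneous harmonic polynomials of degree $N$.

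\begin{theorem}\label{t:detail}
For data in $(\X_0^\perp)^2$ the following statements hold.
\begin{enumerate}
\item If $0\le\ep\le0.6$, then $F$ minus its dipole part satisfies \eqref{e:stable}.
\item If $\ep\in[0,\ep_1)\cup(\ep_2,\ep_3)$, then the dipole part satisfies \eqref{e:stable}.
\item If $\ep\in(\ep_1,\ep_2)\cup(\ep_3,0.612]$, then the dipole part grows exponentially for some data.
\item If $\ep\in\{\ep_1,\ep_2,\ep_3\}$, then the dipole part grows at most polynomially, and it is unbounded for some data.
\item If $\ep\in[0.612,0.87]\cup(\sqrt{21}/5,1)$, then a surface mode of degree $2$ grows exponentially for some data. If $\ep\in[0.87,0.92]$, the same holds in degree $3$.
\end{enumerate}
\end{theorem}

We call the data spherically symmetric if $\xi_0(Oy,Ow)=O\xi_0(y,w)$ for all $O\in O(3)$, and likewise for $\eta_0$.

\begin{theorem}\label{t:radial}
Restrict \eqref{e:lin} to spherically symmetric data. There is $\ep_4\in(0.69,0.7)$ such that $f_\ep$ is linearly stable for $\ep\in[0,\ep_4)$ and exponentially unstable for $\ep\in(\ep_4,0.75]$. Moreover, there are intervals of exponential instability arbitrarily close to $\ep=1$.
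\end{theorem}

The proofs are arranged as follows.
\begin{itemize}
\item In Section~\ref{s:prelim} we realize the unperturbed motion as a projection of the geodesic flow of $S^4$, and we find a basis of modes.
\item In Section~\ref{s:volterra} we obtain a scalar Volterra equation for each mode and show that its period map conserves a quadratic form.
\item In Section~\ref{s:tri} we express this form, and the Floquet multipliers, through tridiagonal operators.
\item In Section~\ref{s:positive} we prove that, for $\ep\le0.6$, the form is uniformly positive on all nontrivial modes except the dipole.
\item In Section~\ref{s:dipole} we follow the four multipliers of the dipole mode as $\ep$ increases.
\item In Sections~\ref{s:large} and \ref{s:radial} we treat large eccentricities and spherical symmetry.
\end{itemize}
A finite number of inequalities between rational numbers are needed. They are listed in the Appendix and can be checked by hand.

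Several of the tools have a history. Three-term recurrences were used by Ince to decide the coexistence of periodic solutions (see \cite{MW}). Biondini, Luo, Oregero and Tovbis \cite{BLOT} located the Floquet spectrum of a non-self-adjoint operator by splitting its periodic and antiperiodic tridiagonal matrices into half-infinite blocks and applying diagonal dominance, together with a theorem of Veseli\'c \cite{Ves}. Lemmas~\ref{l:periodic} and \ref{l:high} use this kind of splitting and dominance. Lemma~\ref{l:anti}(i) is a quantitative counterpart of Krein's theorem on the central stability zone (see \cite{YS}).

\section{Preliminaries}\label{s:prelim}

\subsection{Lift to the four-sphere}

Let $\varpi:\R^5\to\R^3$ be the projection onto the first three coordinates.

\begin{lemma}\label{l:lift}
Let $(Y,Z)$ be a uniformly distributed orthonormal pair in $\R^5$. Then $(\varpi Y,\varpi Z)$ has density $f_0$.
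\end{lemma}

\begin{proof}
For $y\in B$ put $w=(I-yy^{\rm T})^{1/2}u$. The radicand in \eqref{e:f0} equals $(1-|y|^2)(1-|u|^2)$, and $\dd w=(1-|y|^2)^{1/2}\dd u$. Hence
\[
f_0\,\dd y\,\dd w=\frac{3\,\dd y}{4\pi}\cdot\frac{\dd u}{\pi^2\sqrt{1-|u|^2}},\qquad y,u\in B.
\]
The two factors are the projections to $\R^3$ of the uniform measures on $S^4$ and $S^3$. Given $Y$, the vector $Z$ is uniform on the unit sphere of $Y^\perp\cong\R^4$. The restriction $L$ of $\varpi$ to $Y^\perp$ satisfies $LL^*=I-yy^{\rm T}$, where $y=\varpi Y$. Thus $L=(I-yy^{\rm T})^{1/2}L_0$ with $L_0L_0^*=I$, and $u=L_0Z$ has the required law.
\end{proof}

It follows that
\[
(U(\theta)\xi)(y,w):=\xi(y\cos\theta-w\sin\theta,\;y\sin\theta+w\cos\theta)
\]
defines a $2\pi$-periodic unitary group on $\X$. We identify $L^2(B,\frac3{4\pi}\dd y;\C^3)$ with the subspace of $\X$ consisting of fields independent of $w$. The orthogonal projection $E$ onto this subspace is the velocity average. Let $\mathcal V_n$ be the space of polynomial vector fields on $B$ of degree at most $n$ that are orthogonal to all those of degree less than $n$. We write $P_N$ for the Legendre polynomial.

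\begin{lemma}\label{l:mean}
If $\psi\in\mathcal V_{N-1}$, then $EU(\theta)\psi=\dfrac{2P_N'(\cos\theta)}{N(N+1)}\,\psi$.
\end{lemma}

\begin{proof}
The average of a polynomial on $S^4$ over rotations of the last two coordinates is a polynomial in $y$ of no greater degree. Hence the components of $\psi\circ\varpi$ are orthogonal on $S^4$ to all polynomials of degree less than $N-1$. They are therefore spherical harmonics of degree $N-1$ (cf.\ \cite{DX}). By the Funk--Hecke formula, the mean of such a harmonic over the points $Y\cos\theta-Z\sin\theta$, with $Y$ fixed, is its value at $Y$ times $C^{3/2}_{N-1}(\cos\theta)/C^{3/2}_{N-1}(1)$. Now use Lemma~\ref{l:lift}, together with $C^{3/2}_{N-1}=P_N'$ and $P_N'(1)=N(N+1)/2$.
\end{proof}

\subsection{Modes of the gravitational field}\label{s:modes}

For a vector field $\psi\in L^2(B)$, extend $\psi$ by zero, project it orthogonally onto the gradients in $L^2(\R^3)$, and restrict the result to $B$. This defines a self-adjoint operator $\Q$ with $0\le\Q\le1$, and the field in \eqref{e:lin} is
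\[
F=3\,\Q E\xi .
\]
Thus \eqref{e:lin} is a bounded perturbation of the evolution given by the unitary group
\[
S(\theta)(\xi,\eta)=\big(U(\theta)(\xi\cos\theta+\eta\sin\theta),\;U(\theta)(\eta\cos\theta-\xi\sin\theta)\big)
\]
on $\X^2$. Its mild solution is the unique continuous solution of
\begin{equation}\label{e:duhamel}
(\xi,\eta)(\theta)=S(\theta)(\xi_0,\eta_0)+\int_0^\theta S(\theta-s)\big(0,R(s)F(s)\big)\,\dd s .
\end{equation}
The spectrum of $\Q$ is known from magnetostatics \cite{FrPa}. We need eigenvectors that are compatible with Lemma~\ref{l:mean}.

\begin{lemma}\label{l:modes}
The space $(\ker\Q)^\perp$ has an orthonormal basis of real fields $\psi$ with $\psi\in\mathcal V_{N-1}$ and $\Q\psi=\mu\psi$. The pair $(N,\mu)$, called the type of the mode $\psi$, is one of the following:
\begin{enumerate}
\item[(i)] $N\ge1$ and $\mu=N/(2N+1)$. Then $\psi$ is a surface mode of degree $N$.
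\item[(ii)] $N\ge2$ and $\mu=1$. Then $\psi$ is the gradient of a polynomial of degree $N$ vanishing on $\partial B$.
\end{enumerate}
There are finitely many modes of each type.
\end{lemma}

\begin{proof}
The range of $\Q$ lies in the closed space $\nabla H^1(B)$, in which gradients of polynomials are dense. The map $q\mapsto\Delta((1-|y|^2)q)$ is injective, hence bijective, on polynomials of degree at most $m$. In particular, every polynomial is the sum of a harmonic polynomial and a multiple of $1-|y|^2$. The gradients of these two summands are orthogonal.

Let $p$ be harmonic and homogeneous of degree $N$. The components of $\nabla p$ are homogeneous and harmonic, so $\nabla p\in\mathcal V_{N-1}$. Put $\mu=N/(2N+1)$, and let $\varphi=\mu p$ in $B$ and $\varphi=\mu|y|^{-2N-1}p$ outside. Both $\Delta\varphi$ and $\dv(1_B\nabla p)$ equal $-Np$ times surface measure on $\partial B$. Hence $\Q\nabla p=\mu\nabla p$.

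If $p$ vanishes on $\partial B$, then $1_B\nabla p$ is a gradient on $\R^3$, so $\Q\nabla p=\nabla p$. Orthonormalize these gradients in order of increasing degree, and let $p$ be a resulting polynomial of degree $N$. If $\chi$ is a polynomial field of degree at most $N-2$, then $\dv\chi=\Delta p_1$ for some $p_1$ of degree at most $N-1$ vanishing on $\partial B$. Therefore $\int_B\nabla p\cdot\chi=\int_B\nabla p\cdot\nabla p_1=0$, and $\nabla p\in\mathcal V_{N-1}$.
\end{proof}

The modes of types $(1,\frac13)$ and $(2,1)$ are the constants and a multiple of $y$. We call them \emph{trivial}. The modes of type $(3,1)$ span the dipole fields.

\subsection{Variations within the Kurth family}

\begin{lemma}\label{l:trivial}
The spaces $\X_0^2$ and $(\X_0^\perp)^2$ are invariant under \eqref{e:lin}. Solutions in $\X_0^2$ satisfy \eqref{e:lineargrowth} for every $\ep\in[0,1)$.
\end{lemma}

\begin{proof}
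Since $Ew=0$, the space $\X_0$ is invariant under the self-adjoint operator $\Q E$. It is also invariant under the unitary group $U$. This proves the first claim. For $\xi=q(\theta)+\alpha(\theta)y+\beta(\theta)w$, the system becomes
\[
q''+q=Rq,\qquad \beta'+2\alpha=c,\qquad \alpha''+(4-3R)\alpha=2c,
\]
with $c$ constant. The first equation has the scalar solutions $1/R$ and $t(\theta)/R$. The last has the periodic solution $c\cos\theta/(\ep R)$ if $\ep>0$, and $2c$ if $\ep=0$. Its homogeneous version has the periodic solution $\alpha_1=\sin\theta/R$. Hence $\alpha$ is a multiple of $\theta\alpha_1$ plus a periodic function. Since $\alpha_1$ has mean zero, $\beta$ also grows at most linearly, and so does $\eta=\mathcal D\xi$.
\end{proof}

\section{Transformation to a Volterra equation}\label{s:volterra}

Fix a mode $\psi$ of type $(N,\mu)$ and put $a(\theta):=\langle\xi(\theta),\psi\rangle$. The coefficient of $\psi$ in $F$ is $3\mu a$. By \eqref{e:duhamel} and Lemma~\ref{l:mean},
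\begin{equation}\label{e:volterra}
a(\theta)=g(\theta)+\int_0^\theta k(\theta-s)R(s)a(s)\,\dd s,
\end{equation}
where
\[
g(\theta):=\big\langle S(\theta)(\xi_0,\eta_0),(\psi,0)\big\rangle,\qquad
k(\theta):=\kappa\sin\theta\,P_N'(\cos\theta),\qquad \kappa:=\frac{6\mu}{N(N+1)} .
\]
The source $g$ is $2\pi$-periodic. Write $a_n(\theta):=a(2\pi n+\theta)$ for $0<\theta<2\pi$, and let $|\cdot|_2$ be the norm of $L^2(0,2\pi)$. Summing over all modes and using Bessel's inequality, we have
\begin{equation}\label{e:sum}
\|F\|_n^2=\sum_\psi9\mu^2|a_n|_2^2,\qquad \sum_\psi|g|_2^2\le2\pi\|(\xi_0,\eta_0)\|^2 .
\end{equation}

We recall the classical expansion $P_N(\cos\theta)=\sum_pc_p\e^{\ii p\theta}$, where $p=N-2j$ with $0\le j\le N$, and
\begin{equation}\label{e:cp}
c_{N-2j}=\frac{(2j-1)!!\,(2N-2j-1)!!}{2^N\,j!\,(N-j)!}>0 .
\end{equation}
Let $\Lambda$ be the set of nonzero $p$ that occur. It has $2d$ elements, where $d:=\lceil N/2\rceil$, and
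\[
k(\theta)=\kappa\sum_{p\in\Lambda}c_p\,p\sin p\theta .
\]
Let $\PP$ be the span of the functions $\e^{\ii p\theta}$ with $p\in\Lambda$.

On the weighted space $\LL:=L^2((0,2\pi),R\,\dd\theta)$, let $V$ be the integral operator in \eqref{e:volterra}. It is a Volterra operator, so $A:=1-V$ is invertible. Since $k$ is odd, $W:=V-V^*$ is given by
\[
(Wa)(\theta)=\int_0^{2\pi}k(\theta-s)R(s)a(s)\,\dd s ,
\]
and its range is $\PP$.

\begin{lemma}\label{l:period}
One has $Aa_0=g$ and $a_{n+1}=Ta_n$, where
\[
T:=A^{-1}A^*=1+A^{-1}W.
\]
Moreover, $\langle Aa_n,a_n\rangle_\LL$ is independent of $n$.
\end{lemma}

\begin{proof}
By periodicity, \eqref{e:volterra} reads $Aa_n=g+W(a_0+\dots+a_{n-1})$. Subtracting consecutive equations gives $Aa_{n+1}=(A+W)a_n=A^*a_n$. Using this relation twice,
\[
\langle Aa_{n+1},a_{n+1}\rangle_\LL=\langle a_n,Aa_{n+1}\rangle_\LL=\langle a_n,A^*a_n\rangle_\LL=\langle Aa_n,a_n\rangle_\LL.\qedhere
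\]
\end{proof}

\begin{definition}
(Floquet multipliers) The monodromy matrix $M$ of the mode is the restriction of $T$ to the $2d$-dimensional space $A^{-1}\PP$, which is the range of $T-1$. Its eigenvalues are the multipliers of the mode.
\end{definition}

Apart from the eigenvalue $1$, the operators $T$ and $M$ have the same eigenvalues and generalized eigenvectors. The operator $T$ is real, and $T^*=AT^{-1}A^{-1}$. Hence the multipliers, counted with algebraic multiplicity, are invariant under $\zeta\mapsto\bar\zeta$ and $\zeta\mapsto1/\zeta$. They depend continuously on $\ep$, because $M$ is similar to the restriction of $1+WA^{-1}$ to the fixed space $\PP$.

\begin{lemma}\label{l:growth}
Let $\psi$ be a nontrivial mode.
\begin{enumerate}
\item[(i)] If there are $2d$ distinct multipliers on the unit circle, all different from $1$, then $\sup_n|a_n|_2\le C|g|_2$.
\item[(ii)] If some multiplier is off the unit circle, then $|a_n|_2$ grows exponentially for some data.
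\item[(iii)] If all multipliers are on the unit circle, then $|a_n|_2$ grows at most polynomially. If, in addition, $M$ is not diagonalizable, then $|a_n|_2$ is unbounded for some data.
\end{enumerate}
The data in (ii) and (iii) can be taken in $(\X_0^\perp)^2$, and spherically symmetric if $\psi$ is radial.
\end{lemma}

\begin{proof}
In case (i), the eigenvectors of $M$ span a complement of $\ker(T-1)$, so $T$ is power bounded. The identity $T^n=1+\sum_{j<n}M^j(T-1)$ gives the polynomial bound in (iii).

The data $(\xi_0,\eta_0)=\int_0^{2\pi}\sigma(s)S(-s)(0,\psi)\,\dd s$ lie in $(\X_0^\perp)^2$ and have the symmetry of $\psi$. They produce the source
\[
g(\theta)=\frac1{3\mu}\int_0^{2\pi}k(\theta-s)\sigma(s)\,\dd s,
\]
which can be any element of $\PP$. Thus $a_0$ can be any element of $A^{-1}\PP$. For (ii), take an eigenvector whose multiplier has modulus greater than $1$. For (iii), take the second vector of a Jordan chain.
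\end{proof}

\section{Transformation to tridiagonal operators}\label{s:tri}

\subsection{Fourier expansion and Hill's determinant}

Define
\begin{equation}\label{e:K}
K(\omega):=\kappa\sum_{p\in\Lambda}\frac{c_p\,p^2}{p^2-\omega^2},\qquad D(\omega):=1-K(\omega).
\end{equation}
The function $D$ is even, it decreases in $|\omega|$ between its poles, and $D(\omega)>1$ for $|\omega|>N$. Comparing residues by means of \eqref{e:cp}, and using $\sum c_p=1$, we find
\begin{equation}\label{e:product}
D=1-\kappa+\kappa\,\Pi_N,\qquad
\Pi_N(\omega):=\sum_p\frac{c_p\,\omega}{\omega-p}
=\omega\,\frac{\prod_{j=0}^{N-1}(\omega-N+1+2j)}{\prod_{j=0}^{N}(\omega-N+2j)} .
\end{equation}
For $\nu\in\R\setminus\Z$, let $J_\nu$ be the bounded self-adjoint operator on $\ell^2(\Z)$ given by
\begin{equation}\label{e:J}
(J_\nu z)_j=\frac\ep2\,z_{j-1}+D(j+\nu)\,z_j+\frac\ep2\,z_{j+1}.
\end{equation}
We also regard $J_\nu$ as an operator on $L^2(0,2\pi)$, through the orthonormal basis $\e^{\ii(j+\nu)\theta}/\sqrt{2\pi}$. Its essential spectrum is $[1-\ep,1+\ep]$. We write $\lambda_1(\nu,\ep)\le\lambda_2(\nu,\ep)\le\cdots$ for its min--max values. They are continuous in $(\nu,\ep)$, and those that are not positive are eigenvalues. For a self-adjoint operator $J$, the notation $J>0$ will mean that $J\ge c$ for some $c>0$.

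\begin{lemma}\label{l:hill}
Let $\nu\in\R\setminus\Z$ and $\zeta=\e^{2\pi\ii\nu}$. Then
\begin{equation}\label{e:pencil}
\frac{\zeta A-A^*}{\zeta-1}\,a=J_\nu(Ra),\qquad a\in\LL.
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] $\zeta$ is a multiplier if and only if $\ker J_\nu\ne\{0\}$. If $\ep>0$, then $\dim\ker(M-\zeta)=\dim\ker J_\nu\le1$.
\item[(ii)] $\det M=1$. If $J_\nu$ is invertible and has $m$ negative eigenvalues, then
\[
H(\nu):=\frac{\det(\zeta-M)}{(\zeta-1)^{2d}}
\]
is real and has sign $(-1)^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator on the left of \eqref{e:pencil} is $1-G_\nu$, where $G_\nu:=V+W/(\zeta-1)$. For $\omega\ne p$,
\begin{equation}\label{e:elementary}
\int_0^\theta\e^{\ii p(\theta-s)}\e^{\ii\omega s}\,\dd s=\frac{\e^{\ii\omega\theta}-\e^{\ii p\theta}}{\ii(\omega-p)} .
\end{equation}
If $\omega\in\nu+\Z$, the same integrand has integral $(\zeta-1)\e^{\ii p\theta}/(\ii(\omega-p))$ over $(0,2\pi)$. Hence $G_\nu(\e^{\ii\omega\theta}/R)=K(\omega)\e^{\ii\omega\theta}$. Since $a=(1+\ep\cos\theta)Ra$, this proves \eqref{e:pencil}.

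We have $\zeta-T=(\zeta-1)A^{-1}(1-G_\nu)$, so multiplication by $R$ maps $\ker(M-\zeta)$ onto $\ker J_\nu$. If $\ep>0$ and $z,\tilde z\in\ker J_\nu$, then $z_j\tilde z_{j+1}-z_{j+1}\tilde z_j$ is independent of $j$ and tends to zero. Thus $z$ and $\tilde z$ are proportional, which proves (i).

Since $K(\omega)=O(\omega^{-2})$ and $W$ has finite rank, $G_\nu$ and $V$ are of trace class. For such an operator $G$, the Fredholm determinant $\det(1-G)$ is the product of the numbers $1-\gamma$ over the eigenvalues $\gamma$ of $G$ \cite{Simon}. A Volterra operator has no nonzero eigenvalue, so $\det A=\det A^*=1$. Hence $\det M=\det T=1$ and $H(\nu)=\det(1-G_\nu)$. Finally, with $z=Ra$,
\begin{equation}\label{e:form}
\langle(1-G_\nu)a,a\rangle_\LL=\langle J_\nu z,z\rangle_{L^2}.
\end{equation}
So $1-G_\nu$ is self-adjoint on $\LL$ and has $m$ negative eigenvalues. This proves (ii).
\end{proof}

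\subsection{The antiperiodic operator}

\begin{lemma}\label{l:anti}
\begin{enumerate}
\item[(i)] If $J_{1/2}\ge c>0$, then every solution of \eqref{e:volterra} satisfies $|a_n|_2\le(2/c)\,|g|_2$ for all $n$.
\item[(ii)] If $\lambda_1(\half,\ep)<0<\lambda_2(\half,\ep)$, then there is a real multiplier less than $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z_n=Ra_n$. Since $1-G_{1/2}=\half(A+A^*)$, Lemma~\ref{l:period} and \eqref{e:form} give
\[
c|z_n|_2^2\le\re\langle Aa_n,a_n\rangle_\LL=\re\langle g,a_0\rangle_\LL\le|g|_2\,|z_0|_2 .
\]
The case $n=0$ gives $|z_0|_2\le|g|_2/c$. Hence $|z_n|_2\le|g|_2/c$ for all $n$, and (i) follows from $1/R\le2$.

In case (ii), $H(\half)<0$. The real polynomial $\det(\zeta-M)$ is therefore negative at $\zeta=-1$, and it is positive as $\zeta\to-\infty$.
\end{proof}

The constant in (i) does not involve the dimension $2d$ of the monodromy matrix. This is what will allow us to sum over all modes.

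The operator $J_{1/2}$ commutes with the reflection $j\mapsto-1-j$. Hence $J_{1/2}\cong J^+\oplus J^-$, where $J^\pm$ is the part $j\ge0$ of the matrix \eqref{e:J}, with the first diagonal entry replaced by $D(\half)\pm\ep/2$. The difference $J^+-J^-$ is nonnegative and has rank at most one.

\subsection{Reducibility at integer exponents}

As $\nu\to0$, the diagonal entries of $J_\nu$ with $j\in\Lambda$ become infinite. Let $J_0$ be obtained from \eqref{e:J} by deleting these rows and columns and setting $\nu=0$. This matrix is a direct sum of finite blocks and of two half-infinite blocks, with indices $j>N$ and $j<-N$. The half-infinite blocks are bounded below by $1-\ep$, since their diagonal entries exceed $1$.

\begin{lemma}\label{l:periodic}
Suppose that $J_0$ is invertible and has $m_0$ negative eigenvalues. Then $1$ is not a multiplier. For all small $\nu\ne0$, the operator $J_\nu$ is invertible and has $d+m_0$ negative eigenvalues.
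\end{lemma}

\begin{proof}
If $Ma=a$, then $Wa=0$ and $Aa\in\PP$. The first condition says that the Fourier coefficients of $z=Ra$ vanish on $\Lambda$. By \eqref{e:elementary}, $V(\e^{\ii j\theta}/R)-K(j)\e^{\ii j\theta}\in\PP$ for $j\in\Z\setminus\Lambda$. The second condition therefore gives $J_0z=0$, and so $a=0$.

For $p\in\Lambda$ we have $D(p+\nu)\sim\kappa c_p\,p/\nu$ as $\nu\to0$. The block of $J_\nu$ indexed by $\Lambda$ is diagonal, it has $d$ negative entries, and its inverse tends to zero. Its Schur complement thus converges in norm to $J_0$, which proves the second claim.
\end{proof}

\section{Positivity of the antiperiodic operators}\label{s:positive}

We first treat all modes of high degree by diagonal dominance.

\begin{lemma}\label{l:high}
For $N\ge2$, let
\[
m_N:=(2N-1)\prod_{j=1}^N\frac{4j-3}{4j-1},\qquad \delta_N:=\frac{6(1+m_N)}{N(N+1)} .
\]
Every mode of type $(N,\mu)$ satisfies $J_{1/2}\ge1-\delta_N-\ep$. Moreover, $\delta_N\to0$, and $\delta_N<2/7$ for $N\ge7$.
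\end{lemma}

\begin{proof}
By \eqref{e:product}, $\Pi_N(N-\half)=-m_N$ and $\Pi_N(N-\frac32)>0$. For a half-integer $\omega\in(2,N)$,
\[
\frac{\Pi_N(\omega-2)}{\Pi_N(\omega)}=\frac{\omega-2}{\omega}\cdot\frac{N(N+1)-\omega(\omega-1)}{N(N+1)-(\omega-1)(\omega-2)}\in(0,1).
\]
Also, $\Pi_N$ is even, and it is positive for $\omega>N$. Hence $\Pi_N\ge-m_N$ on $\Z+\half$, and $D\ge1-\delta_N$ there. The off-diagonal part of $J_{1/2}$ has norm $\ep$, which gives the lower bound.

Clearly $m_N<2N$, so $\delta_N\to0$. Since $m_{N+1}/m_N<(2N+1)/(2N-1)\le(N+2)/N$, the sequence $\delta_N$ decreases. Finally, $m_7=71825/43263<5/3$, so $\delta_7<2/7$.
\end{proof}

The information needed about the remaining types is collected in the next lemma, which is proved in the Appendix.

\begin{lemma}\label{l:signs}
\begin{enumerate}
\item[(a)] One has $J^->0$, and hence $J_{1/2}>0$, in the following cases: types $(2,\frac25)$, $(3,\frac37)$ and $(5,1)$ at $\ep=0.6$; type $(4,1)$ at $\ep=0.69$; type $(6,1)$ at $\ep=0.7$; type $(3,1)$ at $\ep=0.163$. For these six types, $D>0$ on $\Z+\half$.
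\item[(b)] For the types $(2,\frac25)$, $(3,\frac37)$ and $(4,1)$, let $[\alpha,\beta]$ be $[0.612,0.87]$, $[0.87,0.92]$ and $[0.7,0.75]$, respectively. Then $J^-$ has a negative eigenvalue at $\ep=\alpha$, and $J^+>0$ at $\ep=\beta$.
\item[(c)] For type $(3,1)$, one has $\lambda_2(\half,0.165)<0$ and $\lambda_2(\frac13,0.55)>0$. Moreover,
\[
\lambda_2(\nu,0.6)<0<\lambda_3(\nu,0.612)\qquad\text{for all }\nu\in(0,\half].
\]
\end{enumerate}
\end{lemma}

The operators $J^\pm$ are affine in $\ep$, so the bottom of the spectrum of each is a concave function of $\ep$. For the six types above, this function is positive at $\ep=0$. Thus positivity at some $\ep$ implies positivity at all smaller values. Likewise, a nonpositive eigenvalue at some $\ep$ implies a negative eigenvalue at all larger values.

\begin{corollary}\label{c:windows}
Each of the three types in Lemma~\ref{l:signs}(b) has a multiplier less than $-1$ for all $\ep\in[\alpha,\beta]$.
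\end{corollary}

\begin{proof}
On $[\alpha,\beta]$, the operator $J^-$ has a negative eigenvalue and $J^+>0$. Since they differ by rank one, the second min--max value of $J^-$ is positive. Hence Lemma~\ref{l:anti}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:detail}, item 1]
Let $\ep\le0.6$. The trivial modes have $a=0$ for data in $(\X_0^\perp)^2$. The operator $J_{1/2}$ of type $(N,\mu)$ is a convex combination of the operator of type $(N,1)$ and of multiplication by $1+\ep\cos\theta$. Therefore Lemmas~\ref{l:high} and \ref{l:signs}(a) give one constant $c>0$ such that $J_{1/2}\ge c$ for all nontrivial types other than $(3,1)$. The claim follows from Lemma~\ref{l:anti}(i) and \eqref{e:sum}.
\end{proof}

\section{The dipole mode and determination of the thresholds}\label{s:dipole}

In this section the type is $(3,1)$. There are four multipliers, $\Lambda=\{\pm1,\pm3\}$, and
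\begin{equation}\label{e:D3}
D(\omega)=\frac12+\frac{\omega^2(\omega^2-4)}{2(\omega^2-1)(\omega^2-9)} .
\end{equation}
The finite blocks of $J_0$ are the three scalars $D(0)=D(\pm2)=\half$, so $J_0>0$. By Lemma~\ref{l:periodic}, for every $\ep\in[0,1)$,
\begin{equation}\label{e:nearzero}
1\text{ is not a multiplier,}\qquad\text{and}\qquad\lambda_2(\nu,\ep)<0\ \text{ for small }\nu>0 .
\end{equation}
The next lemma shows that eigenvalues can cross zero in only one direction as $\ep$ increases.

\begin{lemma}\label{l:monotone}
Let $0<\nu\le\half$ and $0\le\ep<\ep'<1$. If $\lambda_i(\nu,\ep)\le0$, then $\lambda_i(\nu,\ep')<0$.
\end{lemma}

\begin{proof}
We have $D(\nu)\ge D(\half)=\frac37$ and $D(2\pm\nu)\ge D(\frac52)=\frac1{77}$. Hence the diagonal entries of $J_\nu$ with even index form a positive operator $D_{\rm ev}$. The Schur complement on the odd indices is
\[
\Sigma(\ep)=D_{\rm odd}-\frac{\ep^2}4\,\Gamma^*D_{\rm ev}^{-1}\Gamma,\qquad(\Gamma z)_j=z_{j-1}+z_{j+1}.
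\]
It has the same numbers of negative and of zero eigenvalues as $J_\nu$. The operator $\Gamma$ is injective on square-summable sequences. So if $\Sigma(\ep)$ is nonpositive on a subspace of dimension $i$, then $\Sigma(\ep')$ is negative definite on that subspace.
\end{proof}

By Lemmas~\ref{l:signs} and \ref{l:monotone}, each of $\lambda_1(\half,\cdot)$ and $\lambda_2(\half,\cdot)$ has exactly one zero in $[0,1)$. It is positive before this zero and negative after it.

\begin{definition}
(Thresholds) For $i=1,2$, let $\ep_i$ be the zero of $\lambda_i(\half,\cdot)$. Let
\[
\ep_3:=\sup\big\{\ep\in[0,1):\ \lambda_2(\nu,\ep)>0\text{ for some }\nu\in(0,\half]\big\}.
\]
\end{definition}

Lemma~\ref{l:signs} gives $0.163<\ep_1\le\ep_2<0.165$. Since $\ker J_{1/2}$ has dimension at most one, $\ep_1<\ep_2$. The set defining $\ep_3$ is relatively open, and by Lemma~\ref{l:monotone} it equals $[0,\ep_3)$. Hence Lemma~\ref{l:signs}(c) gives $0.55<\ep_3\le0.6$. We show below that the last inequality is strict. Lemmas~\ref{l:signs}(c) and \ref{l:monotone} also give
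\begin{equation}\label{e:third}
\lambda_3(\nu,\ep)>0\qquad\text{for }0<\nu\le\half,\quad0\le\ep\le0.612 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:detail}, items 2--4]
We consider the ranges of $\ep$ in turn.

1. \emph{The range $0\le\ep<\ep_1$.} Here $J_{1/2}>0$, and Lemma~\ref{l:anti}(i) gives the required bound.

2. \emph{The range $\ep_1<\ep<\ep_2$.} Here $\lambda_1(\half,\ep)<0<\lambda_2(\half,\ep)$. Lemmas~\ref{l:anti}(ii) and \ref{l:growth}(ii) give exponential growth.

3. \emph{The range $\ep_2<\ep<\ep_3$.} The function $\lambda_2(\cdot,\ep)$ is negative near $0$ by \eqref{e:nearzero}, negative at $\half$, and positive somewhere in between. It therefore has two zeros $0<\nu_1<\nu_2<\half$. By Lemma~\ref{l:hill}(i), the four distinct numbers $\e^{\pm2\pi\ii\nu_1}$ and $\e^{\pm2\pi\ii\nu_2}$ are multipliers. Lemma~\ref{l:growth}(i) gives the required bound.

4. \emph{The range $\ep_3<\ep\le0.612$.} We have $\lambda_2(\nu,\ep_3)\le0$ for all $\nu\in(0,\half]$. By Lemma~\ref{l:monotone} and \eqref{e:third}, $\lambda_2(\nu,\ep)<0<\lambda_3(\nu,\ep)$, so $J_\nu$ is invertible for all such $\nu$. By complex conjugation and \eqref{e:nearzero}, no multiplier lies on the unit circle. Lemma~\ref{l:growth}(ii) gives exponential growth.

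5. \emph{The thresholds.} In ranges 1 and 3 all multipliers lie on the unit circle, by Lemma~\ref{l:growth}(ii). By continuity, the same is true at $\ep_1$, $\ep_2$ and $\ep_3$. At $\ep=0.6$, on the other hand, Lemma~\ref{l:signs}(c) and the argument of step 4 show that none lies on the circle. Hence $\ep_3<0.6$.

At $\ep_1$ and $\ep_2$, the number $-1$ is a multiplier. Its algebraic multiplicity is even, because $\det M=1$ and the multipliers other than $\pm1$ occur in reciprocal pairs. At $\ep_3$ some multiplier is also multiple. Otherwise the symmetry $\zeta\mapsto1/\bar\zeta$ would keep all four on the circle for nearby $\ep$, contrary to step 4. In all three cases, \eqref{e:nearzero} and Lemma~\ref{l:hill}(i) show that every multiplier has geometric multiplicity one. So $M$ is not diagonalizable, and Lemma~\ref{l:growth}(iii) proves item 4.
\end{proof}

\section{Instability for large eccentricity}\label{s:large}

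\begin{proof}[Proof of Theorem~\ref{t:detail}, item 5]
The intervals $[0.612,0.87]$ and $[0.87,0.92]$ are covered by Corollary~\ref{c:windows} and Lemma~\ref{l:growth}(ii). Now let $\ep>\sqrt{21}/5$, and consider the type $(2,\frac25)$. Here $d=1$ and $D(\omega)=1-\frac65(4-\omega^2)^{-1}$. The only finite block of $J_0$ is
\[
\begin{pmatrix}3/5&\ep/2&0\\ \ep/2&7/10&\ep/2\\0&\ep/2&3/5\end{pmatrix}.
\]
Its determinant is $\frac3{10}(\frac{21}{25}-\ep^2)<0$ and its trace is positive, so it has exactly one negative eigenvalue. By Lemmas~\ref{l:periodic} and \ref{l:hill}(ii), $\operatorname{tr}M\ne2$, and $H(\nu)>0$ for small $\nu\ne0$. Since $M$ is a $2\times2$ matrix of determinant one,
\[
H(\nu)=1+\frac{\operatorname{tr}M-2}{4\sin^2\pi\nu}.
\]
Hence $\operatorname{tr}M>2$. There is thus a multiplier greater than $1$, and Lemma~\ref{l:growth}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
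Items 1 and 2 of Theorem~\ref{t:detail} give linear stability on $[0,\ep_1)\cup(\ep_2,\ep_3)$. Since $\sqrt{21}/5<0.92$, items 3 and 5 give exponential instability on $(\ep_1,\ep_2)\cup(\ep_3,1)$. At the three thresholds, items 1 and 4 and Lemma~\ref{l:trivial} show that neither property holds. Lemma~\ref{l:trivial} also shows that the two properties exclude each other.

Finally, \eqref{e:duhamel} gives
\[
\|(\xi,\eta)(\theta)\|\le\|(\xi_0,\eta_0)\|+\frac1{1-\ep}\int_0^\theta\|F(s)\|\,\dd s .
\]
So \eqref{e:stable} implies \eqref{e:lineargrowth} on $(\X_0^\perp)^2$. On $\X_0^2$ we use Lemma~\ref{l:trivial}.
\end{proof}

\section{Spherically symmetric perturbations}\label{s:radial}

\begin{proof}[Proof of Theorem~\ref{t:radial}]
Spherical symmetry is preserved by \eqref{e:lin}, and it makes $E\xi$ a radial field. The span of the modes of a given type is $O(3)$-invariant. It contains a nonzero radial field exactly when the type is $(N,1)$ with $N$ even. Only these types contribute, and $N=2$ is trivial.

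For type $(4,1)$, Lemma~\ref{l:signs} and concavity show that $\lambda_1(\half,\cdot)$ has a unique zero $\ep_4$, which lies in $(0.69,0.7)$. Let $\ep<\ep_4$. By Lemmas~\ref{l:high} and \ref{l:signs}(a), and since $0.7<5/7$, the operators $J_{1/2}$ with even $N\ge4$ have a common positive lower bound. Stability follows from Lemma~\ref{l:anti}(i) and \eqref{e:sum}. For $\ep_4<\ep\le0.75$, the proof of Corollary~\ref{c:windows} gives a multiplier less than $-1$, and Lemma~\ref{l:growth}(ii) applies.

For the last statement, fix an even $N\ge8$ and put $K_j:=K(j+\half)$. By partial fractions, each term of \eqref{e:K} gives a telescoping series, so $\sum_jK_j=0$. Set $\ep=1$ in \eqref{e:J} and take $z_j=(-1)^jx_j$ with $x_j$ real. Then
\[
\langle J_{1/2}z,z\rangle=\half\sum_j(x_{j+1}-x_j)^2-\sum_jK_jx_j^2 .
\]
Choose $x_j=\max(1-|j|/L,0)+\tau K_j$. As $L\to\infty$, the right side tends to $-2\tau\sum_jK_j^2+O(\tau^2)$, which is negative for small $\tau>0$. Thus the concave function $\lambda_1(\half,\cdot)$ is negative near $\ep=1$. By Lemma~\ref{l:high}, it changes sign at some point of $[1-\delta_N,1)$. At that point $\lambda_2>0$, by Lemma~\ref{l:hill}(i). Hence Lemma~\ref{l:anti}(ii) applies on an interval immediately to its right. Since $\delta_N\to0$, the proof is complete.
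\end{proof}

\section{Discussion and concluding remarks}

Linear stability of Kurth's solutions is not confined to small amplitudes. At $\ep=0.55$, which is in the stable range, the largest radius of the ball is more than three times the smallest. The stable set is nevertheless disconnected. At $\ep=0$, the dipole mode has the frequency $\big((7+\sqrt{31})/2\big)^{1/2}\approx2.507$, a zero of \eqref{e:D3}. A moderate pulsation brings this frequency into resonance with $5/2$ and opens the narrow window $(\ep_1,\ep_2)$. The final loss of stability at $\ep_3$ has a different cause: two pairs of multipliers collide at non-real points and leave the unit circle. Neither transition is visible in spherical symmetry.

All of our results concern the linearized system. Nonlinear stability remains open, and the singularity of $f_0$ at the boundary of its support is a serious obstacle to it. We have also not determined the complete stability diagram in spherical symmetry for $\ep>0.75$.

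Lemma~\ref{l:period} uses only that the kernel $k$ is real, odd and periodic, and that the weight and the source have the same period. It may therefore be useful for other kinetic models with isochronous orbits, such as the oscillating discs of \cite{SN}.

\appendix
\section{Appendix: Proof of Lemma~\ref{l:signs}}

\subsection{Two tests for the signs of eigenvalues}

\begin{lemma}\label{l:test}
Let $J$ be a bounded symmetric tridiagonal matrix on $\Z$ or on $\{j\ge0\}$, with real diagonal entries $d_j$ and off-diagonal entries $\ep/2$, where $0\le\ep<1$. Let $r_{j_0},\dots,r_{j_1}$ be nonzero real numbers, of which $m$ are negative.
\begin{enumerate}
\item[(U)] Suppose that $m\ge1$, that $d_{j_0}\le r_{j_0}$, and that $d_j\le r_j+\ep^2/(4r_{j-1})$ for $j_0<j\le j_1$. Then the $m$-th min--max value of $J$ is negative.
\item[(L)] Put $r_j=\half$ for all other indices. Suppose that $d_j\ge r_j+\ep^2/(4r_{j-1})$ for all $j$, where on the half-line the last term is omitted at $j=0$. Then the $(m+1)$-th min--max value of $J$ is positive.
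\end{enumerate}
\end{lemma}

\begin{proof}
Put $\hat z_j=z_j+\ep z_{j+1}/(2r_j)$. Expanding the squares shows that in case (U) we have $\langle Jz,z\rangle\le\sum_{j=j_0}^{j_1}r_j|\hat z_j|^2$ for $z$ supported in $[j_0,j_1]$. On such vectors the map $z\mapsto(\hat z_{j_0},\dots,\hat z_{j_1})$ is triangular and invertible. In case (L) we have $\langle Jz,z\rangle\ge\sum_jr_j|\hat z_j|^2$ for all $z$. Here $z\mapsto\hat z$ is the identity plus a weighted shift of spectral radius at most $\ep$, so it has a bounded inverse. Both claims now follow from the min--max principle.
\end{proof}

In test (L), the inequality at index $j$ holds automatically if $r_{j-1}=r_j=\half$ and $d_j\ge1$. Since $D(\omega)>1$ for $|\omega|>N$, only finitely many inequalities remain to be checked.

\subsection{The antiperiodic operators}

Formula \eqref{e:product} gives the following values of $D$. Decimal entries are rounded. Entries that are left blank exceed $1$, and nothing more is needed about them. In particular, $D>0$ on $\Z+\half$ for these six types.

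\begin{center}
\begin{tabular}{c|cccccc}
type&$\omega=1/2$&$3/2$&$5/2$&$7/2$&$9/2$&$11/2$\\\hline
$(2,2/5)$&$17/25$&$11/35$&$23/15$&$63/55$&$349/325$&\\
$(3,3/7)$&$37/49$&$31/35$&$311/539$&$627/455$&&\\
$(3,1)$&$3/7$&$11/15$&$1/77$&$367/195$&&\\
$(4,1)$&$11/15$&$229/385$&$35/39$&$19/55$&$1813/1105$&$797/665$\\
$(5,1)$&$0.7818$&$0.8564$&$0.6987$&$0.9626$&$0.5281$&\\
$(6,1)$&$0.8681$&$0.8234$&$0.9164$&$0.7665$&$0.9922$&$0.6404$
\end{tabular}
\end{center}

For $J^\pm$ we have $d_0=D(\half)\pm\ep/2$, and $d_j=D(j+\half)$ for $j\ge1$. Substitution shows that each row below satisfies the indicated test with $j_0=0$. The numbers $r_j$ are exact.

\begin{center}
\begin{tabular}{cccc|l}
type&operator&$\ep$&test&$r_0,\ r_1,\ \dots$\\\hline
$(2,2/5)$&$J^-$&$0.6$&L&$0.38,\ 0.077,\ 0.36,\ 0.5$\\
$(3,3/7)$&$J^-$&$0.6$&L&$0.45,\ 0.68,\ 0.44,\ 0.5$\\
$(5,1)$&$J^-$&$0.6$&L&$0.48,\ 0.66,\ 0.56,\ 0.8,\ 0.41,\ 0.5$\\
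$(4,1)$&$J^-$&$0.69$&L&$0.388,\ 0.288,\ 0.484,\ 0.099,\ 0.43,\ 0.5$\\
$(6,1)$&$J^-$&$0.7$&L&$0.5,\ 0.5,\ 0.5,\ 0.5,\ 0.5,\ 0.39,\ 0.5$\\
$(3,1)$&$J^-$&$0.163$&L&$0.347,\ 0.714,\ 0.00368,\ 0.07,\ 0.5$\\\hline
$(2,2/5)$&$J^-$&$0.612$&U&$0.374,\ 0.064,\ 0.071,\ -0.1$\\
$(2,2/5)$&$J^+$&$0.87$&L&$1.115,\ 0.1445,\ 0.223,\ 0.296,\ 0.43,\ 0.5$\\
$(3,3/7)$&$J^-$&$0.87$&U&$0.321,\ 0.3,\ -0.05$\\
$(3,3/7)$&$J^+$&$0.92$&L&$1.215,\ 0.711,\ 0.279,\ 0.5$\\
$(4,1)$&$J^-$&$0.7$&U&$0.384,\ 0.276,\ 0.454,\ 0.076,\ 0.03,\ -1$\\
$(4,1)$&$J^+$&$0.75$&L&$1.108,\ 0.467,\ 0.596,\ 0.109,\ 0.35,\ 0.5$\\\hline
$(3,1)$&$J^+$&$0.165$&U&$0.512,\ 0.721,\ 0.00355,\ -0.03$
\end{tabular}
\end{center}

The first group of rows proves part (a) of Lemma~\ref{l:signs}, and the second proves part (b). The last row shows that $J^+$, and hence also $J^-$, has a negative eigenvalue. Thus $\lambda_2(\half,0.165)<0$ for type $(3,1)$.

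\subsection{The dipole operator at general exponents}

Formula \eqref{e:D3} gives the following values of $d_j=D(j+\nu)$, with an error of at most $10^{-5}$.

\begin{center}\small
\begin{tabular}{c|cccccccc}
$\nu$&$j=-4$&$-3$&$-2$&$-1$&$0$&$1$&$2$&$3$\\\hline
$1/4$&$1.56991$&$-0.92795$&$0.61722$&$0.23810$&$0.48531$&$0.95518$&$0.33187$&$2.81961$\\
$1/3$&$1.64788$&$-0.45829$&$0.65346$&$0.33377$&$0.47266$&$0.85165$&$0.25117$&$2.35078$\\
$3/8$&$1.69469$&$-0.30150$&$0.67203$&$0.36563$&$0.46436$&$0.81492$&$0.20319$&$2.19452$\\
$1/2$&$1.88205$&$0.01299$&$0.73333$&$0.42857$&$0.42857$&$0.73333$&$0.01299$&$1.88205$
\end{tabular}
\end{center}

On $0<\nu\le\half$, the entry $d_j$ increases with $\nu$ if $j<0$ and decreases if $j\ge0$. Also $d_0\le D(0)=\half$. A test on an interval of $\nu$ is therefore verified by taking, for each $j$, the value at the less favorable endpoint. In this way one checks the following rows.

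\begin{center}\small
\begin{tabular}{cccc|l}
$\nu$&$\ep$&test&$j_0$&$r_{j_0},\ r_{j_0+1},\ \dots$\\\hline
$1/3$&$0.55$&L&$-4$&$1.49,\ -0.51,\ 0.801,\ 0.2393,\ 0.1566,\ 0.368,\ 0.045,\ 0.5$\\\hline
$(0,1/4]$&$0.6$&U&$-3$&$-0.9,\ 0.72,\ 0.12,\ -0.2$\\
$[1/4,1/3]$&$0.6$&U&$-3$&$-0.45,\ 0.86,\ 0.23,\ 0.1,\ 0.06,\ -1$\\
$[1/3,3/8]$&$0.6$&U&$-3$&$-0.3,\ 0.98,\ 0.274,\ 0.145,\ 0.24,\ -0.1$\\
$[3/8,1/2]$&$0.6$&U&$-4$&$1.9,\ -0.03,\ 3.8,\ 0.405,\ 0.243,\ 0.445,\ 0.01,\ -1$\\\hline
$[3/8,1/2]$&$0.612$&L&$-4$&$1.5,\ -0.364,\ 0.929,\ 0.264,\ 0.073,\ -0.55,\ 0.18,\ 0.5$
\end{tabular}
\end{center}

The first row gives $\lambda_2(\frac13,0.55)>0$. The next four give $\lambda_2(\nu,0.6)<0$ for all $\nu\in(0,\half]$. The last gives $\lambda_3(\nu,0.612)>0$ for $\nu\in[\frac38,\half]$.

It remains to consider $\ep=0.612$ and $0<\nu\le\frac38$. Restrict the quadratic form of $J_\nu$ to the subspace $z_{-3}=z_{-1}=0$, which has codimension two. The restriction splits into three blocks. The block $j\le-4$ is bounded below by $1-\ep$, and the scalar block $d_{-2}$ is positive. The block $j\ge0$ is positive by test (L) on the half-line, with
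\[
(r_0,\dots,r_4)=(0.4643,\ 0.613,\ 0.0504,\ 0.33,\ 0.5).
\]
Hence $\lambda_3(\nu,0.612)>0$ in this range as well. This proves part (c) and completes the proof of Lemma~\ref{l:signs}.\qed

\end{document}
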